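\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Sidak}{\v{S}id\'ak}

\title[Least favorable correlations]{Least Favorable Correlations for Two-Sided Simultaneous Tests under a Linear Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\Sidak's inequality says that independence is the least favorable dependence structure for simultaneous two-sided $z$-tests. Many families of $z$-values, such as deviations from a grand mean and multinomial residuals, satisfy a linear constraint and cannot be independent. We determine the least favorable structure for such families at small levels. There is an absolute constant $\alpha_0>0$ such that, for every number of tests and every level $\alpha\le\alpha_0$, the regular simplex is least favorable among all singular correlation matrices. More generally, negative equicorrelation is least favorable among the correlation matrices with a given smallest eigenvalue, and it is the only such matrix up to signs. The same conclusions hold at any fixed level once the number of tests is large enough. The comparison is exact, with no remainder term. We do not compute $\alpha_0$, and the comparison at all levels in all dimensions remains open.
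\end{abstract}

\maketitle

\section{Introduction}

The simplest simultaneous test of $n$ two-sided hypotheses compares each of $n$ jointly normal $z$-values with a common threshold. By the inequality of \Sidak\ \cite{S67} and Khatri \cite{Kh}, a threshold calibrated for independent statistics is valid under every correlation matrix. This is a special case of the Gaussian correlation inequality \cite{Ro}; see \cite{JKW} for recent uses of the latter in testing.

The calibration is sharp only if independence is possible, and often it is not. The deviations of group means from their grand mean, used in outlier tests \cite{HGCZ} and in the analysis of means \cite{Ott}, are linearly dependent. So are the standardized cell counts of a multinomial sample \cite{Go,FK}. For balanced designs the correlation matrix is that of a regular simplex, and exact critical values have long been tabulated. For unbalanced designs one either computes a new constant or returns to a bound based on independence \cite{Ne}. It is natural to ask whether the balanced constant is valid for every design, and indeed for every linearly dependent family.

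Two related questions have known answers. Hayter \cite{Ha} proved that the balanced design is least favorable for pairwise comparisons of independent means. For one-sided tests, Mulgund \cite{M1,M2} recently proved that the regular simplex is least favorable among all correlation matrices. Neither result covers our problem. In the one-sided case the unconstrained minimizer of the coverage probability is already singular, and the proof in \cite{M2} uses its optimality against the addition of noise. In the two-sided case the unconstrained minimizer is the identity, so that condition is not available. Quantitative correlation inequalities \cite{DNS} bound the gain over independence from below, but they do not identify extremizers. Nor can the simplex be taken for granted: it fails to be extremal for the smallest absolute coordinate \cite{Ku}.

We make two contributions. First, we identify the exact least favorable matrix for each value of the smallest eigenvalue, over a range of levels that does not depend on the dimension. Second, we obtain a stability bound for \Sidak's inequality with the best leading constant. We know of no published result of either kind.

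Section \ref{sec:form} formulates the problem and outlines the argument. Section \ref{sec:main} states the results, Section \ref{sec:app} gives applications, and Section \ref{sec:disc} lists what remains open. The proofs are in the appendices.

\section{Problem Formulation and Outline of the Argument}\label{sec:form}

\subsection{The problem statement}
Let $Z\sim N(0,R)$, where $R$ is an $n\times n$ correlation matrix, possibly singular. The coverage probability at a threshold $t>0$ is
\[
F_t(R)=P(|Z_1|\le t,\dots,|Z_n|\le t).
\]
Write $p=p(t)=P(|Z_1|>t)$, and let $\phi=\phi(t)$ be the standard normal density at $t$. \Sidak's inequality reads $F_t(R)\ge F_t(I)=(1-p)^n$.

For $\eta\in[0,1]$, let $R_\eta$ be the correlation matrix whose off-diagonal entries all equal $-\eta/(n-1)$. Its smallest eigenvalue is $1-\eta$. Thus $R_0=I$, and $R_1$ is the Gram matrix of a regular simplex. We want to minimize $F_t(R)$ subject to $\lambda_{\min}(R)=1-\eta$. The case $\eta=1$ corresponds to an exact linear constraint with arbitrary, possibly unknown, coefficients. Replacing some $Z_i$ by $-Z_i$ affects neither $F_t$ nor the eigenvalues, so a minimizer can only be unique up to signs.

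\subsection{Three examples}\label{sec:ex}
\begin{enumerate}
\item[(1)] \emph{Three dependent statistics.} For $n=3$ and $\eta=1$, the coverage event is a possibly degenerate hexagon circumscribed about a circle of radius $t$. Let $\theta_1,\theta_2,\theta_3$, with sum $\pi$, be the angles between consecutive normals. Then
\[
F_t(R)=\frac2\pi\sum_{i=1}^3\int_0^{\theta_i/2}\bigl(1-e^{-t^2/(2\cos^2u)}\bigr)\,du .
\]
Each summand is convex in $\theta_i$, so $R_1$ is least favorable for every $t$.

\item[(2)] \emph{Deviations from a weighted mean.} Let $b_i\in[0,1)$ sum to one, and put
\begin{equation}\label{bfam}
R_{ij}=-\eta\,\beta_i\beta_j\quad(i\ne j),\qquad \beta_i^2=b_i/(1-b_i).
\end{equation}
The vector with entries $\sqrt{b_i(1-b_i)}$ is an eigenvector of $I-R$ with eigenvalue $\eta$. By the Perron--Frobenius theorem, $\lambda_{\min}(R)=1-\eta$. For $\eta=1$, this is the correlation matrix of the deviations of independent means from their precision-weighted average, with weights $b_i$.

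\item[(3)] \emph{A constraint on part of the family.} In \eqref{bfam}, take $m$ weights equal to $1/m$ and the others equal to zero. Then $\sum_{i\ne j}R_{ij}^2=\eta^2m/(m-1)$.
\end{enumerate}

\subsection{A preview of the proof}
To second order, $F_t(R)-F_t(I)$ is proportional to $\sum_{i\ne j}R_{ij}^2$. The eigenvalue argument behind the Welch bound \cite{We} shows that $R_\eta$ minimizes this sum. However, Example (3) with $m=n-1$ comes within a relative amount of order $n^{-2}$ of the minimum. An expansion with a merely small relative error therefore cannot decide the problem.

We work instead with the first-order conditions at a minimizer, as in \cite{Ba,M2}, and compare the conditions for two rows. Reflecting a coordinate changes the sign of the derivatives of $F_t$ in its row and leaves the others unchanged. This symmetry makes the error in the comparison proportional to the difference between the rows, with a factor that is small uniformly in $n$. The two rows must then be equal.

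\section{Main Results}\label{sec:main}

\subsection{The comparison theorem}
\begin{theorem}\label{thm}
For every $\Lambda>0$ there is $t_0(\Lambda)$ with the following property. Let $n\ge2$, $t\ge t_0(\Lambda)$ and $np(t)\le\Lambda$. Then every $n\times n$ correlation matrix $R$ satisfies
\[
F_t(R)\ge F_t(R_\eta),\qquad \eta=1-\lambda_{\min}(R).
\]
Equality holds only if $R=R_\eta$ up to signs.
\end{theorem}

The threshold $t_0$ depends on neither $n$ nor $\eta$, and no structure is imposed on $R$. The condition $np\le\Lambda$ only bounds the expected number of exceedances. It is automatic when the level is bounded away from one.

\subsection{Critical values}
For $\alpha\in(0,1)$, let $h=h(\alpha,n,\eta)$ be the solution of $F_h(R_\eta)=1-\alpha$.

\begin{corollary}\label{cor:level}
There is an absolute constant $\alpha_0>0$, and for each $\alpha_1<1$ there is an integer $n_0(\alpha_1)$, such that the following holds. Suppose that either
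\begin{enumerate}
\item[(a)] $\alpha\le\alpha_0$ and $n\ge2$, or
\item[(b)] $\alpha\le\alpha_1$ and $n\ge n_0(\alpha_1)$.
\end{enumerate}
Then, for all $\eta\in[0,1]$ and all $R$ with $\lambda_{\min}(R)\le1-\eta$,
\[
P\bigl(\max_i|Z_i|>h(\alpha,n,\eta)\bigr)\le\alpha ,
\]
with equality exactly when $R=R_\eta$ up to signs.
\end{corollary}

Hence $h(\alpha,n,\eta)$ is the smallest constant that is valid over this class.

\subsection{Stability of \Sidak's inequality}
\begin{corollary}\label{cor:stab}
Fix $\Lambda$. As $t\to\infty$, uniformly over $2\le n\le\Lambda/p$ and over $R$,
\[
\frac{F_t(R)}{(1-p)^n}\ge1+(1-o(1))\,\frac{n}{n-1}\,t^2\phi(t)^2\,\bigl(1-\lambda_{\min}(R)\bigr)^2 .
\]
The leading constant is attained by $R_\eta$ whenever $\eta t^2/n\to0$.
\end{corollary}

\section{Applications}\label{sec:app}

In this section $n\ge3$, and $(\alpha,n)$ satisfies (a) or (b) of Corollary \ref{cor:level}.

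\subsection{Analysis of means}
Let $Y\sim N(\mu,\Sigma)$ with $\Sigma$ known and positive definite. Let $\bar Y$ be any fixed weighted average of the $Y_i$ with positive weights, and let $\bar\mu$ be its mean. The deviations $Y_i-\bar Y$ are linearly dependent. Therefore the intervals
\[
Y_i-\bar Y\pm h(\alpha,n,1)\operatorname{sd}(Y_i-\bar Y),\qquad i=1,\dots,n,
\]
cover all the $\mu_i-\bar\mu$ with probability at least $1-\alpha$. The constant of the balanced design can thus be used with unequal sample sizes and with correlated means.

\subsection{Multinomial residuals}
Let $(N_1,\dots,N_n)$ be multinomial with $N$ trials and positive cell probabilities $b_i$. As $N\to\infty$, the residuals $(N_i-Nb_i)/\sqrt{Nb_i(1-b_i)}$ converge in law to a normal vector with correlation \eqref{bfam}, where $\eta=1$. The maximum residual test of \cite{FK} with the constant $h(\alpha,n,1)$ therefore has limiting size at most $\alpha$. The limiting size equals $\alpha$ only for equal cell probabilities.

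\section{Discussion}\label{sec:disc}

Our results fall short of a complete solution. We have not computed $\alpha_0$ or $n_0$, and the proof would give poor values. In particular, we do not claim the inequality at level $0.05$ for every $n$. A comparison at all thresholds would also be the natural route to $t$-statistics with a pooled variance estimate.

Such a comparison cannot have much slack. For $n=4$, the simplex and Example (3) with $m=3$ give a regular octahedron and a hexagonal prism, both of volume $4\sqrt3\,t^3$. The ratio of their coverage probabilities therefore tends to one as $t\to0$.

Finally, our bound remains valid under several linear constraints, but it is no longer attained. We do not know the least favorable matrices in that case.

\appendix

\section{Notation and classical facts}\label{app:A}

We write $\|\cdot\|$ for the Euclidean norm of the entries of a vector, matrix or tensor. Put $M=I-R$. This matrix has zero diagonal, and we denote its off-diagonal entries by $r_{ij}$ and the norm of its $i$th row by $\rho_i$. Write $F(M)$ for $F_t(I-M)$, which is continuous in $M$. \emph{Scaling row $i$ by $s$} means multiplying row and column $i$ of $M$ by $s$. Scaling by $-1$ leaves $F$ unchanged. Put
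\[
\kappa=(1-p)^{n-2},\qquad \gamma=4t^2\phi^2 .
\]
When $np\le\Lambda$ and $t$ is large, $\kappa\ge e^{-2\Lambda}$. Let $f_r$ be the standard bivariate normal density with correlation $r$, so that
\begin{equation}\label{biv}
f_r(t,t)=f_{-r}(t,-t)=\phi^2(1-r^2)^{-1/2}e^{t^2r/(1+r)} .
\end{equation}

We use three classical facts.

\medskip\noindent\emph{Plackett's identity} \cite{Pl}. If $I-M$ is positive definite, then
\begin{equation}\label{plackett}
w_{ij}\equiv\frac{\partial F}{\partial r_{ij}}=2f_{r_{ij}}(t,t)\,\pi^-_{ij}-2f_{r_{ij}}(t,-t)\,\pi^+_{ij},
\end{equation}
where $\pi^\pm_{ij}=P(|Z_l|\le t\text{ for all }l\ne i,j\mid Z_i=t,\ Z_j=\pm t)$.

\medskip\noindent\emph{Mehler's expansion.} Let $(1-p)^2+\psi(r)$ be the coverage probability for two statistics with correlation $r$. Then $\psi$ is a power series in $r^2$ with nonnegative coefficients, and $\psi(0)=0$. By \eqref{biv} and \eqref{plackett},
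\begin{equation}\label{kdef}
\psi'(r)=2f_r(t,t)-2f_r(t,-t)=\gamma\,r\,k(r),
\end{equation}
where $k$ is a power series in $r^2$ with nonnegative coefficients and $k(0)=1$. In particular,
\[
\gamma r^2/2\le\psi(r)\le\gamma r^2k(r)/2 .
\]
As $t\to\infty$, locally uniformly in $r\in(0,1)$,
\begin{equation}\label{rate}
t^{-2}\log k(r)\to\frac r{1+r},\qquad t^{-2}\log\frac{\psi(r)}\gamma\to\frac r{1+r}.
\end{equation}

\medskip\noindent\emph{\Sidak's monotonicity theorem} \cite{S68}. If one row of $M$ is scaled by $s\in[0,1]$, the coverage probability is nondecreasing in $s$. Scaling all rows, or scaling all but two of them to zero, gives
\begin{equation}\label{mono}
F(sM)\le F(M)\quad(0\le s\le1),\qquad F(M)\ge F(0)+\kappa\psi(r_{ij}).
\end{equation}

\section{Derivatives of the coverage probability}\label{app:B}

Constants $C$ may change from line to line. They never depend on $n$, $t$, $\eta$ or $M$.

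\subsection{A dimension-free bound}
For $m\in\mathbb R^N$ and a positive definite matrix $V$, let $Q(m,V)$ be the $N(m,V)$ probability of $[-t,t]^N$.

\begin{lemma}\label{lem:Q}
Fix an integer $q\ge1$ and constants $L,\Lambda$. There is $\epsilon>0$, depending only on $q$ and $L$, such that the following holds for all large $t$. If $Np\le\Lambda$, $\max_j|m_j|\le\epsilon t$, $\max_{j,l}|(V-I)_{jl}|\le\epsilon$ and $\|V-I\|\le L$, then
\[
\|\nabla_m^qQ(m,V)\|\le\phi^{1/3}.
\]
\end{lemma}

\begin{proof}
We use induction on $q$. Consider a partial derivative of order $q$ that involves exactly the indices in a set $S$ of size $s$. Let $T$ be the complement of $S$, and let $g_S$ be the $N(0,V_{SS})$ density. Differentiating once in each index of $S$ gives a signed sum, over $\sigma\in\{-1,1\}^S$, of the terms
\[
g_S(t\sigma-m_S)\;Q\bigl(m_T+V_{TS}V_{SS}^{-1}(t\sigma-m_S),\ V_{TT}-V_{TS}V_{SS}^{-1}V_{ST}\bigr).
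\]
The second factor is one if $T$ is empty. The remaining $q-s$ derivatives act on $m_S$.

For small $\epsilon$, the operator norm of $V_{SS}^{-1}$ is at most $2$. The arguments of the second factor then satisfy the hypotheses with $C\epsilon$ and $L+2L^2$ in place of $\epsilon$ and $L$. This factor is differentiated fewer than $q$ times, in directions of norm at most $2L$. By induction, it and these derivatives are bounded by $C$ if $\epsilon$ is small enough.

The first factor and its derivatives are at most $Ct^q\phi^se^{C_q\epsilon t^2}$, where $C_q$ depends only on $q$. There are at most $CN^s$ index tuples with $s$ distinct entries. Hence
\[
\|\nabla_m^qQ\|^2\le Ct^{2q}e^{2C_q\epsilon t^2}\sum_{s=1}^q(N\phi^2)^s .
\]
Since $p\ge\phi/t$ for $t\ge1$, we have $N\phi^2\le\Lambda t\phi$. The right side is thus at most $\phi^{2/3}$ if $\epsilon$ is small and $t$ is large.
\end{proof}

For a small absolute constant $\varepsilon\le1/200$, let $\mathcal D$ be the set of symmetric matrices $M$ with zero diagonal such that
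\[
I-M\succeq0,\qquad \max|r_{ij}|\le\varepsilon,\qquad \|M\|\le2 .
\]
This set is convex and invariant under permutations and sign changes. It is therefore also preserved by scaling a row by any $s\in[-1,1]$. Define the error terms $e_{ij}(M)$ by
\begin{equation}\label{edef}
w_{ij}=\kappa\gamma\,\{r_{ij}k(r_{ij})+e_{ij}\}.
\end{equation}
Put $\vartheta=\phi^{1/4}$ and $H=e^{2\varepsilon t^2}$. Since $12\varepsilon<1/8$,
\begin{equation}\label{small}
\vartheta H^6\to0\qquad(t\to\infty).
\end{equation}
By \eqref{rate} at $r=2\varepsilon$ and the convexity of $k$ in $r^2$, for large $t$ we have
\begin{equation}\label{kbound}
1\le k(r)\le H,\qquad 0\le\frac{dk}{d(r^2)}\le H\qquad(|r|\le\varepsilon).
\end{equation}

\begin{lemma}\label{lem:e}
If $\varepsilon$ is small enough, $t$ is large and $np\le\Lambda$, then the derivatives of $e_{ij}$ of orders $0,\dots,4$, in directions of norm one, are bounded by $\vartheta$ at every $M\in\mathcal D$ with $I-M\succ0$.
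\end{lemma}

\begin{proof}
We have $\pi_{ij}^\pm=Q(m,V)$, where $m$ and $V$ are the conditional mean and covariance. They satisfy the hypotheses of Lemma \ref{lem:Q} for $q\le8$, with an absolute $L$, if $\varepsilon$ is small. Their derivatives in $M$ of orders up to four are bounded by $Ct$.

By the heat equation, the derivative of $Q$ in a direction $(\dot m,\dot V)$ is
\[
\sum_l\dot m_l\,\partial_lQ+\frac12\sum_{l,l'}\dot V_{ll'}\,\partial_l\partial_{l'}Q .
\]
So the derivatives of $\pi^\pm_{ij}$ of orders one to four are bounded by $Ct^4\phi^{1/3}$. The same bound holds for $\pi^\pm_{ij}-\kappa$, which vanishes at $M=0$. By \eqref{plackett} and \eqref{kdef},
\[
\kappa\gamma\,e_{ij}=2f_{r_{ij}}(t,t)(\pi^-_{ij}-\kappa)-2f_{r_{ij}}(t,-t)(\pi^+_{ij}-\kappa).
\]
With \eqref{biv}, this bounds the required derivatives by $Ct^{10}e^{\varepsilon t^2}\phi^{1/3}$. That is at most $\vartheta$ for large $t$.
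\end{proof}

From now on $\varepsilon$ is fixed, $t$ is large and $np\le\Lambda$. By the lemma, $e_{ij}$ and $w_{ij}$ extend continuously to all of $\mathcal D$. It is thus enough to prove the next two lemmas when $I-M\succ0$.

\subsection{Consequences of reflection symmetry}
Scaling row $l$ by $-1$ changes the sign of $e_{ij}$ if $l\in\{i,j\}$, and leaves $e_{ij}$ unchanged otherwise.

\begin{lemma}\label{lem:one}
For $M\in\mathcal D$,
\begin{gather}
|e_{ij}|\le C\vartheta\,(|r_{ij}|+\rho_i\rho_j),\qquad \sum_{i\ne j}|r_{ij}e_{ij}|\le C\vartheta\|M\|^2,\label{ebound}\\
F(M)-F(0)=(1+O(\vartheta))\,\kappa\sum_{i<j}\psi(r_{ij}).\label{expand}
\end{gather}
\end{lemma}

\begin{proof}
Scale rows $i$ and $j$ by $s,s'\in[0,1]$. The resulting value of $e_{ij}$ vanishes when $ss'=0$. By Lemma \ref{lem:e}, its mixed derivative in $s$ and $s'$ is bounded by $C\vartheta(|r_{ij}|+\rho_i\rho_j)$. This proves the first bound. The second follows from $\sum|r_{ij}|\rho_i\rho_j\le\|M\|^3\le2\|M\|^2$.

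Integrating \eqref{edef} along $sM$, $0\le s\le1$, now gives
\[
F(M)-F(0)=\kappa\sum_{i<j}\psi(r_{ij})+O(\kappa\gamma\vartheta\|M\|^2).
\]
Since $\sum_{i<j}\psi(r_{ij})\ge\gamma\|M\|^2/4$, this is \eqref{expand}.
\end{proof}

\begin{lemma}[Comparison of two rows]\label{lem:two}
Let $M\in\mathcal D$ and $0<s_2\le s_1\le1$. Write
\[
r_{12}=s_1s_2z,\qquad r_{1j}=s_1x_j,\qquad r_{2j}=s_2y_j\qquad(j\ge3),
\]
and suppose that $|z|,\|x\|,\|y\|\le\Xi$. Then
\[
\Bigl\|\Bigl(\frac{e_{1j}}{s_1}-\frac{e_{2j}}{s_2}\Bigr)_{j\ge3}\Bigr\|
\le C\vartheta(1+\Xi)\bigl\{\|x-y\|+\Xi^2(s_1^2-s_2^2)\bigr\}.
\]
\end{lemma}

\begin{proof}
Fix $j\ge3$. Form a matrix $W(s,s',\theta,\tau)$ from $M$ as follows. Replace the entries of the first two rows by
\[
r_{12}=ss'z,\qquad r_{1l}=s\{(1-\theta)x_l+\theta y_l\},\qquad r_{2l}=s'\{(1-\theta)y_l+\theta x_l\},
\]
and then scale row $j$ by $\tau$. Let $g=e_{1j}(W)$. This function is odd in $s$, odd in $\tau$ and even in $s'$. By symmetry in the indices $1$ and $2$,
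\[
e_{1j}(M)=g(s_1,s_2,0,1),\qquad e_{2j}(M)=g(s_2,s_1,1,1).
\]

We follow $g/s$, with $\tau=1$, along the path
\[
(s,s',\theta):\quad(s_1,s_2,0)\to(s_2,s_2,0)\to(s_2,s_2,1)\to(s_2,s_1,1).
\]
The first and third legs lie in $\mathcal D$ by row scaling and permutation, and the second by convexity. The matrices stay in $\mathcal D$ if $|s|$, $|s'|$ or $|\tau|$ is decreased. The suprema below are over these matrices.

An odd function $u$ satisfies $|u(s)/s|\le\sup|u'|$ and $|(u(s)/s)'|\le|s|\sup|u'''|$. An even function satisfies $|u'(s)|\le|s|\sup|u''|$. Hence the changes of $g/s$ on the three legs are at most
\begin{equation}\label{legs}
(s_1^2-s_2^2)\sup|\partial_s^3\partial_\tau g|,\qquad
\sup|\partial_s\partial_\theta\partial_\tau g|,\qquad
(s_1^2-s_2^2)\sup|\partial_s\partial_{s'}^2\partial_\tau g| .
\end{equation}

The matrix $W$ is affine in each variable separately, and $\partial_s\partial_{s'}\partial_\tau W=0$. Up to an absolute factor, its other relevant derivatives have the following norm bounds:
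\[
\begin{array}{c|c}
\partial_s,\ \partial_{s'},\ \partial_s\partial_{s'} & \Xi\\
\partial_\tau & \rho_j\\
\partial_s\partial_\tau,\ \partial_{s'}\partial_\tau & |x_j|+|y_j|\\
\partial_\theta,\ \partial_s\partial_\theta & \|x-y\|\\
\partial_\theta\partial_\tau,\ \partial_s\partial_\theta\partial_\tau & |x_j-y_j|
\end{array}
\]
By the chain rule and Lemma \ref{lem:e}, the first and third suprema in \eqref{legs} are at most
\[
C\vartheta(1+\Xi)\,\Xi\,(\Xi\rho_j+|x_j|+|y_j|).
\]
The second is at most
\[
C\vartheta\bigl\{(1+\Xi)(|x_j-y_j|+\rho_j\|x-y\|)+(|x_j|+|y_j|)\|x-y\|\bigr\}.
\]
Take the Euclidean norm over $j$ and use $\sum\rho_j^2\le4$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{app:C}

If $n=2$ or $\eta=0$, the constraint determines $R$ up to signs. So let $n\ge3$ and $\eta>0$. Put $r_0=\eta/(n-1)$ and $M_0=I-R_\eta$.

By compactness, $F$ attains its minimum over the symmetric matrices with zero diagonal and largest eigenvalue $\eta$. Let $M$ be any minimizer. Choose a unit vector $a$ with $Ma=\eta a$, and change signs so that $a\ge0$. We must show that $M=M_0$.

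Suppose that the eigenvalue $\eta$ is simple, and that the $w_{ij}$ extend continuously to a neighborhood of $M$ in the convex set $\{I-M\succeq0\}$. The constraint then has gradient $(2a_ia_j)_{i<j}$, which is nonzero because $\sum_{i\ne j}r_{ij}a_ia_j=\eta$. Integrating along chords shows that $F$ is differentiable along curves in the constraint set, with gradient $(w_{ij})$. Hence, for some real $\nu$,
\begin{equation}\label{lagr}
w_{ij}=\kappa\gamma\,\nu\,a_ia_j\qquad(i\ne j).
\end{equation}
Both suppositions are verified in each of the two cases below.

\subsection{The case $r_0\le\varepsilon/8$}\

\medskip\noindent\emph{Step 1: the minimizer lies in $\mathcal D$.}
We have $M_0\in\mathcal D$ and $\binom n2r_0^2\le1$. By \eqref{mono} and \eqref{expand},
\[
\kappa\psi(r_{ij})\le F(M_0)-F(0)\le\kappa\gamma\,k(\varepsilon/8).
\]
By \eqref{rate}, this forces $|r_{ij}|<\varepsilon/2$ for all $i\ne j$.

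Choose $s\in(0,1]$ so that $\|sM\|=\min(\|M\|,2\eta)$. Then $sM\in\mathcal D$ and $F(sM)\le F(M_0)$. So \eqref{expand} gives
\[
\sum_{i<j}\psi(sr_{ij})\le(1+C\vartheta)\binom n2\psi(r_0).
\]
The function $u\mapsto\psi(\sqrt u)$ is convex and increasing, and it vanishes at zero. Jensen's inequality therefore yields
\[
\|sM\|^2\le(1+C\vartheta)\,n(n-1)r_0^2=(1+C\vartheta)\frac{n}{n-1}\eta^2<2\eta^2 .
\]
Thus $s=1$, and $\eta^2\le\|M\|^2<2\eta^2$. In particular the eigenvalue $\eta$ is simple, and \eqref{lagr} holds. It reads
\begin{equation}\label{stat}
r_{ij}k(r_{ij})+e_{ij}=\nu a_ia_j .
\end{equation}

\medskip\noindent\emph{Step 2: the size of the entries.}
Multiply \eqref{stat} by $r_{ij}$ and sum over $i\ne j$. The right side becomes $\nu\eta$. So \eqref{kbound} and \eqref{ebound} give
\[
\eta/2\le\nu\le3H\eta .
\]
Taking the norm of \eqref{stat} over $j\ne i$ gives $\rho_i\le\nu a_i+C\vartheta\rho_i$, so that $\rho_i\le2\nu a_i$. Inserting this in \eqref{ebound} and \eqref{stat}, we get
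\[
r_{ij}\{k(r_{ij})+O(\vartheta)\}=\nu a_ia_j\{1+O(\vartheta H)\}.
\]
Hence
\begin{equation}\label{size}
\frac{\nu a_ia_j}{2H}\le r_{ij}\le2\nu a_ia_j .
\end{equation}

\medskip\noindent\emph{Step 3: the nonzero rows agree.}
Take any two indices in the support of $a$, labelled so that $a_1\ge a_2>0$. Put $\delta=a_1^2-a_2^2$. Apply Lemma \ref{lem:two} with $s_i=a_i$ and $\Xi=2\nu\le6H\eta$. By \eqref{size}, the vectors $x$ and $y$ are nonnegative and $z\ge\eta/(4H)$. The vector $\zeta=(e_{1j}/a_1-e_{2j}/a_2)_{j\ge3}$ satisfies
\begin{equation}\label{zeta}
\|\zeta\|\le C\vartheta H\,\{\|x-y\|+H^2\eta^2\delta\}.
\end{equation}

Divide \eqref{stat} by $a_i$ for $i=1,2$ and subtract. This gives
\[
x_jk(a_2x_j)-y_jk(a_2y_j)=-\zeta_j-d_j,\qquad d_j\equiv x_j\{k(a_1x_j)-k(a_2x_j)\}.
\]
By \eqref{kbound}, $0\le d_j\le Hx_j^3\delta$. The function $u\mapsto uk(a_2u)$ has derivative at least one, so
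\begin{equation}\label{xy}
x_j-y_j\le|\zeta_j|,\qquad |x_j-y_j|\le|\zeta_j|+d_j .
\end{equation}
Combining the second inequality with \eqref{zeta} and \eqref{small} yields
\[
\|x-y\|\le CH^4\eta^2\delta,\qquad \|\zeta\|\le C\vartheta H^5\eta^2\delta .
\]

The first two rows of $Ma=\eta a$ read
\[
\eta=za_2^2+\sum_{j\ge3}x_ja_j,\qquad \eta=za_1^2+\sum_{j\ge3}y_ja_j .
\]
Subtract them and use the first inequality in \eqref{xy}:
\[
\frac{\eta\delta}{4H}\le z\delta=\sum_{j\ge3}(x_j-y_j)a_j\le\|\zeta\|\le C\vartheta H^5\eta^2\delta .
\]
By \eqref{small}, $\delta=0$. It follows that $x=y$.

Let $m\ge2$ be the size of the support of $a$. We have shown that the $r_{ij}$ are all equal on this support, so their common value is $\eta/(m-1)$. By \eqref{size}, all other entries vanish. Thus $M$ is the matrix of Example (3).

\medskip\noindent\emph{Step 4: the support is full.}
Suppose that $m<n$. Label the indices so that $1$ is in the support and $2$ is not. In \eqref{bfam}, give index $2$ a small weight $s>0$, and give each index of the support the weight $(1-s)/m$. Let $\beta_2$ and $\beta$ be the corresponding values of $\beta_i$. For small $s$ this defines a feasible path $M(s)$ in $\mathcal D$, with $M(0)=M$ and $\beta_2\le\beta\le(m-1)^{-1/2}$.

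For $j\ne1$ in the support, put
\[
K=\frac{w_{1j}}{\kappa\gamma\,\eta\beta^2},\qquad K_2=\frac{w_{2j}}{\kappa\gamma\,\eta\beta\beta_2}.
\]
By symmetry these do not depend on $j$. By \eqref{ebound}, they stay bounded as $s\downarrow0$, and $K\ge1/2$.

Apply Lemma \ref{lem:two} with $s_1=\beta$ and $s_2=\beta_2$. Here $x=y$, and we may take $\Xi=\eta$. We obtain
\[
\sqrt{m-1}\,\Bigl|\frac{e_{1j}}\beta-\frac{e_{2j}}{\beta_2}\Bigr|\le C\vartheta\eta^2\beta^2 .
\]
Since $k(\eta\beta\beta_2)\le k(\eta\beta^2)$, it follows that $K_2\le K+C\vartheta/(m-1)$.

At $s=0$ we have $(\beta^2)'=-m/(m-1)^2$ and $(\beta^2\beta_2^2)'=\beta^2$. Therefore, as $s\downarrow0$ with everything else fixed,
\begin{align*}
\frac{d}{ds}F(M(s))&=\kappa\gamma\eta^2\Bigl\{\binom m2K\beta^2(\beta^2)'+\frac m2K_2(\beta^2\beta_2^2)'\Bigr\}\\
&=\frac{\kappa\gamma\eta^2m\beta^2}2\Bigl\{K_2-K-\frac K{m-1}+o(1)\Bigr\}.
\end{align*}
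The last brace is at most $(C\vartheta-1/2)/(m-1)+o(1)$, which is negative. This contradicts the minimality of $M$. Hence $m=n$ and $M=M_0$.

\subsection{The case $r_0>\varepsilon/8$}
Now $n\le1+8/\varepsilon$ is bounded and $r_0\in(\varepsilon/8,1/2]$. All limits below are as $t\to\infty$, uniformly in $n$, $\eta$ and the minimizer.

By the second Bonferroni inequality,
\[
F(M_0)\le1-np+\binom n2\{p^2+\psi(r_0)\}.
\]
Also $F(0)\ge1-np$. So \eqref{mono} gives $\kappa\psi(r_{ij})\le\binom n2\{p^2+\psi(r_0)\}$. By \eqref{rate}, $r_*\equiv\max|r_{ij}|\le r_0+o(1)$. Consequently
\[
\eta=\sum_{i\ne j}r_{ij}a_ia_j\le r_*\Bigl\{\Bigl(\sum_ia_i\Bigr)^2-1\Bigr\}\le(n-1)r_*\le\eta+o(1).
\]
Near equality forces $a_i\to n^{-1/2}$ for all $i$, and then $D\equiv\|M-M_0\|\to0$. The other eigenvalues of $M_0$ equal $-r_0$. So $\eta$ is a simple eigenvalue of $M$ with a gap bounded below, and $|a_i-n^{-1/2}|\le CD$.

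We next compare $\pi_{ij}^\pm$ at $M$ and at $M_0$. Realize the statistics as
\[
Z=\sqrt{1-\eta}\,\xi+\sqrt\eta\,(I-M/\eta)^{1/2}\xi',
\]
where $G=(\xi,\xi')$ is standard normal in $\mathbb R^{2n}$. For both $M$ and $M_0$, the spectrum of $I-M/\eta$ lies in $\{0\}\cup[1/2,\infty)$. The square root is Lipschitz on this set, so the coefficient vectors of the $Z_l$ for the two matrices differ by at most $CD$.

Given $Z_i=t$ and $Z_j=\pm t$, we may thus represent the other statistics as $Z_l=tc_l^\pm+\langle v_l,G\rangle$. Here $c_l^\pm$ and $v_l$ are within $CD$ of their values at $M_0$, and those values satisfy
\[
c_l^-=0,\qquad c_l^+=-\frac{2r_0}{1-r_0},\qquad \|v_l\|^2=1-\frac{2r_0^2}{1-r_0}.
\]
We have $|c_l^+|=1$ only at $r_0=1/3$, and $v_l=0$ only at $r_0=1/2$. Hence $\|v_l\|+\bigl||c_l^\pm|-1\bigr|$ is bounded away from zero. In particular the right side of \eqref{plackett} is continuous near $M$, even at singular matrices, and \eqref{lagr} holds.

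Move $(c_l^\pm,v_l)$ linearly between its two values. Each boundary hyperplane has the form $\langle v,G\rangle=u$, with $\|v\|+|u|$ bounded below. It sweeps out probability at a rate of at most
\[
\frac1{\|v\|}\,\phi\Bigl(\frac u{\|v\|}\Bigr)\Bigl\{|\dot u|+\|\dot v\|\Bigl(1+\frac{|u|}{\|v\|}\Bigr)\Bigr\}\le CtD .
\]
So $|\pi^\pm_{ij}(M)-\pi^\pm_{ij}(M_0)|\le CtD$. Moreover $\pi_{ij}^-\to1$, because $c_l^-\to0$.

By \eqref{biv} and \eqref{plackett},
\[
w_{ij}=2f_{r_{ij}}(t,t)\bigl\{\pi^-_{ij}-e^{-2t^2r_{ij}/(1-r_{ij}^2)}\pi^+_{ij}\bigr\}.
\]
The brace tends to one. It is within $CtD$ of its value at $M_0$, and that value is the same for all pairs. Taking logarithms in \eqref{lagr} gives, for any two pairs,
\[
\bigl|\log f_{r_{ij}}(t,t)-\log f_{r_{i'j'}}(t,t)\bigr|\le CtD .
\]
The derivative of $\log f_r(t,t)$ in $r$ is at least $t^2/4$ on $(0,1)$. Hence $\max r_{ij}-\min r_{ij}\le CD/t$.

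Finally, the largest eigenvalue of a nonnegative matrix lies between its smallest and largest row sums. So $\min r_{ij}\le r_0\le\max r_{ij}$, and therefore $D\le CD/t$. For large $t$ this gives $D=0$. \qed

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:level}]
Let $\alpha\le\alpha_1$ and $t=h(\alpha,n,\eta)$. By \eqref{mono}, $F_t(R_1)\ge1-\alpha_1$.

Let $\xi_1,\dots,\xi_n$ be independent standard normals. Their standardized deviations from $\bar\xi$ have correlation $R_1$ and are independent of $\bar\xi$. Also $P(|\bar\xi|\le n^{-1/2})>2/3$. Hence
\[
\tfrac23(1-\alpha_1)\le P\bigl(\max_i|\xi_i|\le t+n^{-1/2}\bigr)\le\exp\{-np(t+n^{-1/2})\}.
\]
So $np(t+n^{-1/2})\le\Lambda_1$ for a constant $\Lambda_1=\Lambda_1(\alpha_1)$. In particular, $t\to\infty$ as $n\to\infty$, uniformly in $\alpha\le\alpha_1$ and $\eta$.

The normal hazard rate at $x\ge0$ is at most $x+1$. Thus $p(t)\le e^3p(t+n^{-1/2})$ when $t\le\sqrt n$. When $t>\sqrt n$, we have $np(t)\le ne^{-n/2}\le1$. In both cases $np(t)\le\Lambda\equiv1+e^3\Lambda_1$.

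In case (b), choose $n_0$ so that $t\ge t_0(\Lambda)$. In case (a), take $\alpha_1=1/2$ and $\alpha_0=\min\{1/2,\,p(t_0(\Lambda))\}$. Then $t\ge t_0(\Lambda)$, because $p(t)\le\alpha$.

With $\eta'=1-\lambda_{\min}(R)\ge\eta$, Theorem \ref{thm} and \eqref{mono} give
\[
F_t(R)\ge F_t(R_{\eta'})\ge F_t(R_\eta)=1-\alpha .
\]
The nondecreasing function $\eta\mapsto F_t(R_\eta)$ is analytic on $(0,1)$, and it is nonconstant by \eqref{mono}. It is therefore strictly increasing, and the equality case follows from Theorem \ref{thm}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stab}]
By Theorem \ref{thm} we may take $R=R_\eta$. If $r_0\le\varepsilon/8$, then \eqref{expand} gives
\[
F(M_0)-F(0)=(1+O(\vartheta))\,\kappa\binom n2\psi(r_0)\ge(1-C\vartheta)\,\kappa\,t^2\phi^2\,\frac{n\eta^2}{n-1}.
\]
If $r_0>\varepsilon/8$, then \eqref{mono} and \eqref{rate} give the larger bound $\kappa\psi(\varepsilon/8)\ge\kappa\gamma$. In both cases, divide by $F(0)=\kappa(1-p)^2$.

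When $r_0t^2\to0$, \eqref{biv} and \eqref{kdef} give $k(r_0)\to1$. So $\psi(r_0)\sim\gamma r_0^2/2$, and the constant is attained.
\end{proof}

\end{document}
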